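\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\bR{\mathbf{R}}
\newcommand\bE{\mathbf{E}}
\newcommand\bF{\mathbf{F}}
\newcommand\bP{\mathbf{P}}
\newcommand\cF{\mathcal{F}}
\newcommand\cI{\mathcal{I}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cT{\mathcal{T}}
\newcommand\cV{\mathcal{V}}
\newcommand\fC{\mathfrak{C}}
\newcommand\sA{\mathsf{A}}
\newcommand\sS{\mathsf{S}}
\newcommand\sT{\mathsf{T}}
\newcommand\sP{\mathsf{P}}
\newcommand\sQ{\mathsf{Q}}
\newcommand\sfb{\mathsf{b}}
\newcommand\sfc{\mathsf{c}}
\newcommand\sff{\mathsf{f}}
\newcommand\one{\mathbf{1}}
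\newcommand\dv{\operatorname{div}}

\title{On Classical Solutions of Linear Stochastic Integro-Differential Equations:\\ A Proof by Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the existence, uniqueness, and representation theorems of Leahy and Mikulevi\v{c}ius for degenerate linear stochastic integro-differential equations with adapted coefficients in weighted H\"older spaces. A change of variables reduces existence to the ordinary It\^o formula along a single forward trajectory, and the inverse flow is estimated pathwise by Hadamard's theorem. The proof needs no It\^o--Wentzell formula, no approximation of the flow, and no martingale representation. We also show by examples that the original statements require three corrections.
\end{abstract}

\tableofcontents

\section{Introduction}

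Let $(\Omega,\cF,\bF=(\cF_t)_{t\ge0},\bP)$ satisfy the usual conditions and carry a sequence $w^1=(w^{1;\varrho})_{\varrho\ge1}$ of independent $\bF$-Wiener processes and an $\bF$-Poisson random measure $p^1(dt,dz)$. The intensity of $p^1$ is $\pi^1(dz)dt$, where $(Z^1,\pi^1)$ is a sigma-finite measure space, and $q^1=p^1-\pi^1dt$. Let $(Z^2,\pi^2)$ be a second sigma-finite measure space, disjoint from the first. We are given measurable partitions $Z^1=D^1\cup E^1\cup V^1$ and $Z^2=D^2\cup E^2$ with $\pi^1(V^1)<\infty$, and a number $\alpha\in(0,2]$. Put
\[
D=D^1\cup D^2,\quad E=E^1\cup E^2,\quad Z=D\cup E,\quad \pi=\pi^1+\pi^2,\quad \chi=\one_{\{\alpha>1\}}\one_D .
\]
Given $T>0$, a stopping time $\tau\le T$, and an $\cF_\tau\otimes\mathcal B(\bR^d)$-measurable field $\varphi$, we study the following stochastic integro-differential equation (SIDE) for $u_t:\bR^d\to\bR^{d'}$, $\tau\le t\le T$:
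\begin{equation}\label{eq:full}
\begin{aligned}
du_t&=\big(\cL_tu_t+b^i_t\partial_iu_t+c_tu_t+f_t\big)dt+\big(\sigma^{1;i\varrho}_t\partial_iu_t+\upsilon^{1;\varrho}_tu_t+g^\varrho_t\big)dw^{1;\varrho}_t\\
&\quad+\int_{Z^1}\big(\cI_{t,z}u_{t-}+h_t(z)\big)\big[\one_{D^1}q^1(dt,dz)+\one_{E^1\cup V^1}p^1(dt,dz)\big],\qquad u_\tau=\varphi .
\end{aligned}
\end{equation}
Repeated indices are summed, and the arguments $\omega,t,x,z$ are often omitted. The operators are
\begin{align*}
\cI\phi&=(I+\rho)\,\phi(x+H)-\phi,\\
\cL\phi&=\tfrac12\sigma^{i\varrho}\sigma^{j\varrho}\partial_{ij}\phi+\sigma^{i\varrho}\upsilon^\varrho\partial_i\phi+\int_D\big(\cI\phi-\rho\phi-\chi H^i\partial_i\phi\big)d\pi+\int_{E^2}\cI\phi\,d\pi .
\end{align*}
Here $\sigma=(\sigma^1,\sigma^2)$ and $\upsilon=(\upsilon^1,\upsilon^2)$ are pairs of square-summable sequences, each pair regarded as one sequence, and $g$ is identified with $(g,0)$. The values of $b,\sigma^\varrho,H$ lie in $\bR^d$, those of $f,g^\varrho,h$ lie in $\bR^{d'}$, and $c,\upsilon^\varrho,\rho$ are $d'\times d'$ matrices. The fields $H,\rho,h$ depend on $z\in Z^1\cup Z^2$ and are predictable; the others are progressive; all are jointly measurable. By convention, $h=0$ on $Z^2$, $\sigma=0$ if $\alpha<2$, and $b=0$ if $\alpha<1$. No non-degeneracy is assumed.

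Leahy and Mikulevi\v{c}ius \cite{LM16} solved \eqref{eq:full} in weighted H\"older spaces by stochastic characteristics, a method developed for continuous noise in \cite{KR81,Ku90,Ro90}. The main step of their proof is to find the SIDE satisfied by the inverse of a jump flow. Time reversal is unavailable, since the coefficients are random. They start from the continuous case, treated in \cite{LM15} by partitioning time, interlace finitely many jumps, and pass to the limit by a convergence theorem for inverse flows, also from \cite{LM15}. An It\^o--Wentzell formula with jumps then supplies the lower-order terms. Finally, an auxiliary noise is removed by means of a measure-valued optional projection and martingale representation. The It\^o--Wentzell formula is also central to the work on related jump equations in \cite{CT10,HP23,BPZZ25,Zh26}. We know of no other proof of the theorems of \cite{LM16} in their generality.

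In the proof below, the inverse flow is never differentiated in time. The candidate solution has the form $u_t=\Phi_t\circ X_t^{-1}$, so for a test function $\psi$,
\begin{equation}\label{eq:idea}
\int u_t(x)\psi(x)\,dx=\int\Phi_t(y)\,\psi(X_t(y))\,|\det\nabla X_t(y)|\,dy .
\end{equation}
For fixed $y$, the integrand on the right is a smooth function of a finite-dimensional semimartingale. It\^o's formula gives the weak form of the equation, with the diffusion, all the small jumps, and the lower-order terms treated at once. The estimate on adjoint operators that justifies this computation also gives uniqueness. The required bounds on $X_t^{-1}$ follow deterministically from bounds on $\nabla X_t$ and $(\nabla X_t)^{-1}$, and the auxiliary noise is removed by integrating over a product space.

Several ingredients are borrowed. Identities like \eqref{eq:idea} are used for transport equations with Brownian noise by Flandoli, Gubinelli, and Priola \cite{FGP10,FGP13}; see also Kunita \cite{Ku94}. Studying a flow through Kolmogorov's criterion and the linear equations for its Jacobian and inverse Jacobian is classical \cite{Ku90,Ku04,Pr05}, as are global bounds with an $\epsilon$ loss in the weight \cite{OP89}. The characteristics, the choice of a weighted $L^2$ norm for uniqueness, and the interlacing of large jumps come from \cite{LM16}. We use no result of \cite{LM16} or \cite{LM15}, and no theorem on stochastic flows. Beyond basic stochastic calculus, we quote only Kunita's moment inequality, Kolmogorov's criterion, and Hadamard's global inverse function theorem.

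Section 2 states the two theorems and the corrections that the statements in \cite{LM16} require. Section 3 contains the proofs, beginning with uniqueness. Section 4 is an appendix of standard probabilistic facts and elementary H\"older estimates.

\section{Outline of main results}

Let $r(x)=\sqrt{1+|x|^2}$, and let $B_x$ be the unit ball centered at $x$. Write $\gamma>0$ as $n+s$, with $n$ an integer and $s\in(0,1]$. For a function $\phi$ with values in a Banach space, $[\phi]_{\gamma;Q}$ is the $s$-H\"older seminorm of $\nabla^n\phi$ on $Q$, and
\[
|\phi|_{0;Q}=\sup_Q|\phi|,\qquad|\phi|_{\gamma;Q}=\sum_{j\le n}|\nabla^j\phi|_{0;Q}+[\phi]_{\gamma;Q}.
\]
For $\gamma,\lambda\ge0$ we set
\[
|\phi|_{\gamma,\lambda}=\sup_xr(x)^{-\lambda}|\phi|_{\gamma;B_x},\qquad|\phi|_\gamma=|\phi|_{\gamma,0},
\]
and we abbreviate $[\phi]_{\gamma;\bR^d}$ to $[\phi]_\gamma$. By the Leibniz rule, $|\phi|_{\gamma,\lambda}$ is equivalent to the H\"older norm of $r^{-\lambda}\phi$ used in \cite{LM16}. We write $\langle\phi,\psi\rangle=\int\phi\psi\,dx$.

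Fix $\bar\beta>1\vee\alpha$, $\tilde\beta>\alpha$, $\theta\ge0$, and $N_0>0$, and put $\beta=\bar\beta\wedge\tilde\beta$. Constants $N$ depend only on these numbers, on $d,d',\alpha,T$, and on the exponents in the estimate at hand. All assumptions are required for all $\omega$ and $t$.

\begin{assumption}\label{as:1}
\begin{enumerate}[(1)]
\item We have
\[
|b|_{0,1}+|\sigma|_{0,1}+|\nabla b|_{\bar\beta-1}+|\nabla\sigma|_{\bar\beta-1}+|c|_{\tilde\beta}+|\upsilon|_{\tilde\beta}+|f|_{\tilde\beta,\theta}+|g|_{\tilde\beta,\theta}\le N_0 .
\]
\item There are predictable $K_t(z),\bar K_t(z),l_t(z)\in[0,N_0]$ such that, on $Z$,
\begin{gather*}
|H|_{0,1}\le K,\qquad|\nabla H|_{\bar\beta-1}\le\bar K,\qquad|\rho|_{\tilde\beta}+|h|_{\tilde\beta,\theta}\le l,\\
\int_D(K^\alpha+\bar K^2+l^2)\,d\pi+\int_E(K^{\alpha\wedge1}+\bar K+l)\,d\pi\le N_0 .
\end{gather*}
\item $|(I+\nabla H)^{-1}|_0\le N_0$ on $Z$.
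\item If $\alpha\le1$, then $|\nabla\int_DF\,d\pi|_{\bar\beta-1}\le N_0$, with $F$ as defined next.
\end{enumerate}
\end{assumption}

By (2), (3), and Lemma \ref{lem:inverse}, $x\mapsto x+H_t(x,z)$ is a diffeomorphism for $z\in Z$. Call its inverse $G$, and put
\[
F=G-x=-H\circ G,\qquad\bar\rho=\rho\circ G,\qquad\bar h=h\circ G .
\]
The first theorem concerns the equation
\begin{equation}\label{eq:hat}
\begin{aligned}
d\hat u_t&=\big(\cL_t\hat u_t+\hat b^i_t\partial_i\hat u_t+\hat c_t\hat u_t+\hat f_t\big)dt+\big(\sigma^{1;i\varrho}_t\partial_i\hat u_t+\upsilon^{1;\varrho}_t\hat u_t+g^\varrho_t\big)dw^{1;\varrho}_t\\
&\quad+\int_{Z^1}\big(\cI_{t,z}\hat u_{t-}+h_t(z)\big)\big[\one_{D^1}q^1(dt,dz)+\one_{E^1}p^1(dt,dz)\big],\qquad\hat u_\tau=\varphi,
\end{aligned}
\end{equation}
in which
\begin{equation}\label{eq:corr}
\begin{aligned}
\hat b&=b+\sigma^{j\varrho}\partial_j\sigma^\varrho+\int_D\chi\,(H+F)\,d\pi,\\
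\hat c&=c+\sigma^{j\varrho}\partial_j\upsilon^\varrho+\int_D(\rho-\bar\rho)\,d\pi,\\
\hat f&=f+\sigma^{j\varrho}\partial_jg^\varrho+\int_D(h-\bar h)\,d\pi .
\end{aligned}
\end{equation}

Let a second probability space $(\Omega',\cF',\bP')$, with expectation $\bE'$, carry a sequence $w^2$ of independent Wiener processes and an independent Poisson random measure $p^2$ of intensity $\pi^2(dz)dt$. Let $(\cF'_t)$ be their filtration. We work on $\Omega\times\Omega'$ with the usual augmentation of $(\cF_t\otimes\cF'_t)$, keeping the symbols $\bP$ and $\bE$. Put $w=(w^1,w^2)$, $p=p^1+p^2$, and $q=p-\pi\,dt$. The characteristics $X_t(x)$ and $\Phi_t(x)$ start from $X_\tau=x$ and $\Phi_\tau=\varphi(x)$, and solve
\begin{align}
dX_t&=-b_t(X_t)dt-\sigma^\varrho_t(X_t)dw^\varrho_t+\int_ZF_t(X_{t-},z)\big[p(dt,dz)-\chi\pi(dz)dt\big],\label{eq:X}\\
d\Phi_t&=\big(c_t(X_t)\Phi_t+f_t(X_t)\big)dt+\big(\upsilon^\varrho_t(X_t)\Phi_t+g^\varrho_t(X_t)\big)dw^\varrho_t\notag\\
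&\quad+\int_Z\big(\bar\rho_t(X_{t-},z)\Phi_{t-}+\bar h_t(X_{t-},z)\big)\big[p(dt,dz)-\one_D\pi(dz)dt\big].\label{eq:Phi}
\end{align}

All processes are considered on $[\tau,T]$, and $v$ is called adapted if $\one_{\{\tau\le t\}}v_t$ is. The class $\fC^{\beta'}$ consists of the $\bF$-adapted fields $v$, a.s.\ continuous in $x$ and c\`adl\`ag in $t$, with the following property. There are stopping times $\tau=\tau_0\le\tau_1\le\cdots$, a.s.\ equal to $T$ from some index on, and finite $\cF_{\tau_n}$-measurable $\lambda_n\ge0$ such that a.s.
\[
\sup_{\tau_n\le t<\tau_{n+1}}|v_t|_{\beta',\lambda_n}<\infty\quad\text{for all }n .
\]
By the Arzel\`a--Ascoli theorem, on each of these intervals $v$ is then c\`adl\`ag in every norm $|\cdot|_{\gamma,\lambda}$ with $\gamma<\beta'$ and $\lambda>\lambda_n$, and its left limits obey the same bound. We use this observation freely for other fields. A field is a solution if, for each $x$, the integrated equation holds a.s.\ for all $t$.

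\begin{theorem}[cf.\ Theorem 2.2 in \cite{LM16}]\label{thm:1}
Suppose that Assumption \ref{as:1} holds, $\beta'\in(\alpha,\beta)$, $\theta'\ge0$, and $|\varphi|_{\beta',\theta'}<\infty$ a.s. Then \eqref{eq:hat} has exactly one solution $\hat u$ in $\fC^{\beta'}$. Almost surely all the maps $X_t$ are diffeomorphisms, and for each $t$ and $x$,
\begin{equation}\label{eq:rep}
\hat u_t(x)=\bE\big[\Phi_t(X_t^{-1}(x))\,\big|\,\cF_t\big]\quad\text{a.s.\ on }\{\tau\le t\}.
\end{equation}
Moreover, for all $\epsilon>0$ and $p\ge2$,
\begin{equation}\label{eq:est}
\bE\Big[\sup_t|\hat u_t|^p_{\beta',\,\theta\vee\theta'+\epsilon}\,\Big|\,\cF_\tau\Big]\le N\big(1+|\varphi|^p_{\beta',\theta'}\big).
\end{equation}
\end{theorem}

For \eqref{eq:full} itself, more smoothness is needed to absorb the extra terms in \eqref{eq:corr}. On the other hand, the jump maps on $Z^1$ need not be invertible.

\begin{assumption}\label{as:2}
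\begin{enumerate}[(1)]
\item Parts (1) and (2) of Assumption \ref{as:1} hold with $\beta$ in place of $\tilde\beta$, and part (3) holds on $Z^2$.
\item For $k=1,2$, we have $|\sigma^k_t|_{\bar\beta+1}\le N_0$, and $|\upsilon^k_t|_{\bar\beta+1}\le N_0$ whenever $\sigma^k_t\ne0$. Also $|g_t|_{\bar\beta+1}\le N_0$ whenever $\sigma^1_t\ne0$.
\item For $k=1,2$, there are $\delta^k,\mu^k\in[0,\alpha/2]$ and predictable $\tilde K_t(z),\tilde l_t(z)\in[0,N_0]$ such that, on $D^k$,
\begin{gather*}
|H|_0\le K,\quad|\rho|_{\bar\beta}+|h|_{\bar\beta,\theta}\le l,\quad[H]_{\bar\beta+\delta^k}\le\tilde K,\quad[\rho]_{\bar\beta+\mu^k}+[h]_{\bar\beta+\mu^k}\le\tilde l,\\
\int_{D^k}\big(\tilde K^{\alpha/(\alpha-\delta^k)}+\tilde l^{\,\alpha/(\alpha-\mu^k)}\big)d\pi\le N_0 .
\end{gather*}
\item On $V^1$, $|H|_{\tilde\beta\vee1,\xi}+|\rho|_{\tilde\beta,\xi}+|h|_{\tilde\beta,\xi}<\infty$ for some finite $\xi=\xi_t(\omega,z)\ge0$.
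\item If $\alpha\le1$, then $|\nabla\int_DH\,d\pi|_{\bar\beta-1}\le N_0$.
\end{enumerate}
\end{assumption}

\begin{theorem}[cf.\ Theorem 2.5 in \cite{LM16}]\label{thm:2}
Suppose that Assumption \ref{as:2} holds, $\beta'\in(\alpha,\beta)$, $\theta'\ge0$, and $|\varphi|_{\beta',\theta'}<\infty$ a.s. Then \eqref{eq:full} has exactly one solution in $\fC^{\beta'}$.
\end{theorem}

\begin{remark}[Comparison with the original statements]\label{rem:compare}
We refer to the arXiv text of \cite{LM16}. There, Assumption \ref{as:1}(3) is imposed only where $|\nabla H|>\eta$, for some $\eta<1$; by the Neumann series this is equivalent, after enlarging $N_0$. Theorems \ref{thm:1} and \ref{thm:2} contain the statements of \cite{LM16} except on three points, at each of which the printed statement is false. In the examples, $d=d'=1$, $\tau=0$, and unspecified coefficients vanish.

(a) \emph{A sign.} The flow in Section 2 of \cite{LM16} is printed with $+\sigma\,dw$. The sign in \eqref{eq:X}, which is also the one in Section 3.2 there, is correct: $du=\frac12u''dt+u'dw^1$ is solved by $\varphi(x+w^1_t)$.

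(b) \emph{Continuity in time.} In \cite{LM16} the paths are said to be c\`adl\`ag in the norm of order $\beta'$ itself. Take $\alpha=b=1$, $\beta'=3/2$, and $\varphi=|x|^{3/2}$, so that $u_t=\varphi(\cdot+t)$. By scaling, $[u_t-\varphi]_{3/2;(0,t)}$ is a positive constant independent of $t$. Thus one can ask only for boundedness at order $\beta'$ and c\`adl\`ag paths at all lower orders, as we do. If $|\varphi|_{\beta'',\theta'}<\infty$ for some $\beta''>\beta'$, our theorems do give c\`adl\`ag paths at order $\beta'$.

(c) \emph{The case $\alpha\le1$.} Assumptions \ref{as:1}(4) and \ref{as:2}(5) are absent from \cite{LM16}. They are void for $\alpha>1$, and they hold, with a larger constant, if $\int_D\bar K\,d\pi\le N_0$. They ensure that the drift of \eqref{eq:X} in compensated form is as regular as $b$. This is used tacitly in Section 3.2 of \cite{LM16}, where Theorem 2.1 of \cite{LM15} is applied. Without them both theorems fail for every $\alpha\le1$. Indeed, let $1<\beta'<\bar\beta=\tilde\beta<1+\alpha^2/2$, $\varphi(x)=x$, $D^2=\mathbf N$, and
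\[
\pi^2(\{n\})=M_n=2^{n\alpha(1+\alpha)},\qquad H(x,n)=M_n^{-1}2^{-n}\arctan(2^nx).
\]
Then $\sum M_n|H(n)|_0^\alpha\le N\sum2^{-n\alpha^3}<\infty$. For $\gamma=\bar\beta-1+\alpha/2$, we have $\sum M_n|\nabla H(n)|_\gamma^2\le N\sum2^{2n\gamma}/M_n<\infty$. Also $H'\ge0$. So all the other assumptions hold, with $\delta^2=\alpha/2$, and both equations read
\[
\partial_tu_t(x)=\sum_nM_n\big(u_t(x+H(x,n))-u_t(x)\big).
\]
A solution in $\fC^{\beta'}$ would have $u_t(0)=0$ and, for small $t>0$, $u_s'\ge1/2$ on $[0,2]$ for all $s\le t$. Hence
\[
\frac{u_t(x)}x\ge\frac t2\sum_n\frac{\arctan(2^nx)}{2^nx}\longrightarrow\infty\quad\text{as }x\downarrow0,
\]
which contradicts the differentiability of $u_t$ at $0$.
\end{remark}

\section{Proof of main theorems}

Assumption \ref{as:1} is in force until Section \ref{s:large}. We first express \eqref{eq:hat} through three scalar operators and estimate their adjoints, which yields uniqueness. We then estimate $u=\Phi\circ X^{-1}$, derive its equation from \eqref{eq:idea}, and average over $\Omega'$.

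\subsection{The operators and their adjoints}

An \emph{integrand} is a triple $m=(m^0,m^w,m^q)$, where $m^0$ and the sequence $m^w$ are progressive and $m^q(z)$ is predictable. We write
\begin{align*}
m\,dL&=m^0dt+m^{w,\varrho}dw^\varrho+\int_Zm^q(z)\,q(dt,dz),\\
|m|&=|m^0|+|m^w|_{\ell_2}+|m^q|_{L^2(\pi)}+|m^q|_{L^\infty(\pi)} .
\end{align*}
The expression $m\,dL^1$ is the same with the integrals against $w^2$ and $p^2-\pi^2dt$ deleted. Put $a=-b+\int_Z(1-\chi)F\,d\pi$ and
\[
\sfb=(a,-\sigma,F),\qquad\sfc=\Big(c+\int_E\bar\rho\,d\pi,\ \upsilon,\ \bar\rho\Big),\qquad\sff=\Big(f+\int_E\bar h\,d\pi,\ g,\ \bar h\Big).
\]
Then \eqref{eq:X} and \eqref{eq:Phi} become
\begin{equation}\label{eq:char}
dX=\sfb(X_-)\,dL,\qquad d\Phi=\big(\sfc(X_-)\Phi_-+\sff(X_-)\big)dL .
\end{equation}

The function $\kappa=K^{\alpha\wedge1}+\bar K+l$ satisfies $K\le N\kappa\le N$ and $\int_Z\kappa^2d\pi+\int_E\kappa\,d\pi\le N$. Lemma \ref{lem:inverse} with $\epsilon=0$ gives $r\circ G\le Nr$ and $|\nabla G|_{\bar\beta-1}\le N$, and $x=G+H\circ G$ gives $r\le N\,r\circ G$. Since $\nabla F=-(\nabla H\circ G)\nabla G$, Lemma \ref{lem:comp} yields
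\begin{equation}\label{eq:F}
|F|_{0,1}\le NK,\qquad|\nabla F|_{\bar\beta-1}\le N\bar K,\qquad|\bar\rho|_\beta+|\bar h|_{\beta,\theta}\le Nl .
\end{equation}
Together with Assumption \ref{as:1}(4), this shows that
\begin{equation}\label{eq:coef}
|\sfb|_{0,1}+|\nabla\sfb|_{\bar\beta-1}+|\sfc|_\beta+|\sff|_{\beta,\theta}\le N .
\end{equation}

Define the following operators, which act on each component separately:
\begin{gather*}
\sS^\varrho\phi=\sigma^{i\varrho}\partial_i\phi,\qquad\sT\phi=\phi(x+H),\\
\sA\phi=b^i\partial_i\phi+\tfrac12\sigma^{i\varrho}\sigma^{j\varrho}\partial_{ij}\phi+\sigma^{j\varrho}(\partial_j\sigma^{i\varrho})\partial_i\phi+\int_Z\big(\sT\phi-\phi+\chi F^i\partial_i\phi\big)d\pi .
\end{gather*}
For $u:\bR^d\to\bR^{d'}$, let $e=(e^0,e^w,e^q)=\sfc u+\sff$, and set
\begin{equation}\label{eq:K}
\cK[u]=\Big(\sA u+e^0+\sS^\varrho e^{w,\varrho}+\int_Z(\sT-1)e^q\,d\pi,\ \ \sS u+e^w,\ \ (\sT-1)u+\sT e^q\Big).
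\end{equation}
Because $\sT e^q=\rho\,\sT u+h$, the last component equals $\cI u+h$. The total $\pi$-integrand in the first component is $\cI u+h$ on $E$, and on $D$ it is
\[
(\cI u-\rho u-\chi H^i\partial_iu)+\chi(H+F)^i\partial_iu+(\rho-\bar\rho)u+(h-\bar h).
\]
Expanding $\sS^\varrho(\upsilon^\varrho u+g^\varrho)$ and writing $p^1=q^1+\pi^1dt$ on $E^1$, we see that \eqref{eq:hat} is
\begin{equation}\label{eq:compact}
d\hat u=\cK[\hat u_-]\,dL^1,\qquad\hat u_\tau=\varphi .
\end{equation}

To describe the adjoints, let $\sP_v\psi=\psi(x+v)\,|\det(I+\nabla v)|$ for a vector field $v$. At each point, as $s\to0$,
\begin{equation}\label{eq:taylor}
\sP_{sv}\psi=\psi+s\dv(v\psi)+s^2\sQ_v\psi+o(s^2),
\end{equation}
where
\[
\sQ_v\psi=\tfrac12v^iv^j\partial_{ij}\psi+(\dv v)v^i\partial_i\psi+\tfrac12\big((\dv v)^2-\partial_iv^j\partial_jv^i\big)\psi .
\]
For $v\in C^2$, the product rule gives
\begin{equation}\label{eq:Q}
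\sQ_v\psi=\tfrac12\partial_{ij}(v^iv^j\psi)-\partial_i\big(v^j(\partial_jv^i)\psi\big),
\end{equation}
since the second derivatives of $v$ on the right cancel. Set
\begin{gather*}
\sS^{*\varrho}\psi=-\dv(\sigma^\varrho\psi),\qquad\sT^*\psi=\sP_F\psi=(\psi\circ G)\,|\det\nabla G|,\\
\sA^*\psi=\dv(a\psi)+\sum_\varrho\sQ_{\sigma^\varrho}\psi+\int_Z\big(\sP_F\psi-\psi-\dv(F\psi)\big)d\pi .
\end{gather*}

\begin{lemma}\label{lem:dual}
Let $\gamma>\alpha$ and $|\phi|_{\gamma,\lambda}\le1$. Let $\psi\in C^2$ satisfy $|\nabla^j\psi|\le r^{-n-j}$ for $j=0,1,2$.
\begin{enumerate}[(1)]
\item $\sA\phi$ is continuous, $|\sA\phi|+|\sS\phi|\le Nr^{\lambda+2}$, and $|(\sT-1)\phi|\le N\kappa r^{\lambda+2}$.
\item $|\sA^*\psi|+|\sS^*\psi|\le Nr^{-n}$ and $|(\sT^*-1)\psi|\le N\kappa r^{-n}$.
\item If $n>\lambda+d+2$, then $\langle\sA\phi,\psi\rangle=\langle\phi,\sA^*\psi\rangle$, and likewise for $\sS^\varrho$ and $\sT$.
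\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $|\sT\phi-\phi|\le NK^{\alpha\wedge1}r^{\lambda+1}$. If $\alpha>1$, then Taylor's formula and the bound $|H+F|=|H-H\circ G|\le N\bar KKr$ give
\[
|\sT\phi-\phi+F^i\partial_i\phi|\le N(K^\alpha+K\bar K)r^{\lambda+2}.
\]
The first bound is $\pi$-integrable where $\chi=0$, and the second where $\chi=1$. The local terms are bounded directly, and continuity follows by dominated convergence.

(2) By \eqref{eq:F} and \eqref{eq:coef}, the terms $\dv(a\psi)$, $\sS^*\psi$, and $\sum_\varrho|\sQ_{\sigma^\varrho}\psi|$ are bounded by $Nr^{-n}$, and $|\dv(F\psi)|\le N\kappa r^{-n}$. It remains to show that
\[
|\sP_F\psi-\psi-\dv(F\psi)|\le N\kappa^2r^{-n}.
\]
There is a constant $\kappa_0>0$ such that $\kappa\le\kappa_0$ implies $|F|\le r/2$ and $|\nabla F|\le1/2$. In that case $r(x+sF)\ge r/2$ and $\det(I+s\nabla F)>0$ for $s\in[0,1]$. So $|\partial_s^2\sP_{sF}\psi|\le N\kappa^2r^{-n}$, and Taylor's formula applies. If $\kappa>\kappa_0$, it suffices that each of the three terms is at most $Nr^{-n}$, which follows from $r\le N\,r\circ G$.

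(3) For $\sT$ this is a change of variables, and for $\sS^\varrho$ it is an integration by parts. For $\sA$, suppose first that $|\phi|_{3,\lambda}<\infty$. Replacing $b$ by $-a$ and $\chi$ by $1$ in the definition then leaves $\sA\phi$ unchanged. The identity follows term by term, using \eqref{eq:Q}; the bounds above justify the integrations by parts and Fubini's theorem. A general $\phi$ is the limit of its mollifications in $|\cdot|_{\gamma',\lambda}$ for $\alpha<\gamma'<\gamma$, and (1) and (2) allow passage to the limit.
\end{proof}

Suppose that $\lambda\ge\theta$ and $|u|_{\beta',\lambda}<\infty$. Then $|e^q|_{\beta',\lambda}\le N\kappa(1+|u|_{\beta',\lambda})$, so part (1) shows that the components of $\cK[u]$ are continuous in $x$ and
\begin{equation}\label{eq:Kbound}
|\cK[u]|\le N(1+|u|_{\beta',\lambda})\,r^{\lambda+2}.
\end{equation}
For each $z$, the last component obeys this bound with an extra factor $\kappa$.

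\subsection{Proof of uniqueness for Theorem \ref{thm:1}}

\begin{proposition}\label{prop:unique}
Let $\tau'\in[\tau,T]$ be a stopping time. Two fields in $\fC^{\beta'}$ that satisfy \eqref{eq:compact} on $[\tau,\tau')$ coincide there a.s.
\end{proposition}

\begin{proof}
The difference $v$ satisfies the equation with $\sff=0$ and $v_\tau=0$. For an integer $j$, let
\[
\varsigma=\tau'\wedge\inf\{t\ge\tau:|v_t|_{\beta',j}>j\}.
\]
Almost surely $\varsigma=\tau'$ for large $j$, so it suffices to work on $[\tau,\varsigma)$. Put $e=\sfc v$, $m=\cK[v]$, and
\[
R=2v\cdot m^0+|m^w|^2+\int_Z|m^q|^2d\pi .
\]
For fixed $x$, both $v$ and $m$ are bounded on $[\tau,\varsigma)$. It\^o's formula gives
\begin{equation}\label{eq:energy}
\bE\,\one_{[\tau,\varsigma)}(t)|v_t(x)|^2\le\int_0^t\bE\,\one_{[\tau,\varsigma)}(s)R_s(x)\,ds .
\end{equation}
Here we have discarded the stopped value on the left and added the squares belonging to the second noise on the right; both are non-negative. The product rule and the identity $2v\cdot m^q+|m^q|^2=\sT|v+e^q|^2-|v|^2$ show that
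\[
R=\sA|v|^2+2v\cdot e^0+2\sS^\varrho(v\cdot e^{w,\varrho})+|e^w|^2+\int_Z\Big(2(\sT-1)(v\cdot e^q)+\sT|e^q|^2\Big)d\pi .
\]
Pair this with $\psi=r^{-2j-d-5}$ and move the operators onto $\psi$ by Lemma \ref{lem:dual}(3). Since $|e^0|+|e^w|\le N|v|$ and $|e^q|\le N\kappa|v|$, Lemma \ref{lem:dual}(2) yields $\langle R,\psi\rangle\le N\langle|v|^2,\psi\rangle$. By \eqref{eq:energy} and Gronwall's lemma, the bounded function $\bE\,\one_{[\tau,\varsigma)}(t)\langle|v_t|^2,\psi\rangle$ vanishes. Continuity in $x$ and right-continuity in $t$ finish the proof.
\end{proof}

The equation determines the value at $T$ from the values on $[\tau,T)$. So the choice $\tau'=T$ gives uniqueness in Theorem \ref{thm:1}.

\subsection{Estimates of the characteristics}

For a process or an integrand, put $\|Y\|_p=(\bE\sup_t|Y_t|^p)^{1/p}$. For $s>0$ and $\lambda\ge0$, write $Y\in\cT(s,\lambda)$ if the field $Y$ has a version such that
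\[
\bE\sup_t|Y_t|^p_{\gamma,\lambda+\epsilon}\le N\qquad\text{for all }p\ge2,\ 0<\gamma<s,\ \epsilon>0 .
\]
We always use that version. If $s\le1$, membership implies, for the same $p,\gamma,\epsilon$,
\begin{equation}\label{eq:kol}
\|Y(x)\|_p+\sup_{0<|y-x|\le1}\frac{\|Y(y)-Y(x)\|_p}{|y-x|^\gamma}\le Nr(x)^{\lambda+\epsilon}.
\end{equation}
For c\`adl\`ag processes the converse holds, by Lemma \ref{lem:kol}. By H\"older's inequality, products of elements of $\cT(s,\lambda)$ and $\cT(s,\lambda')$ lie in $\cT(s,\lambda+\lambda')$. In the same way, Lemma \ref{lem:comp} gives
\begin{equation}\label{eq:chain}
\phi\in\cT(s',\lambda),\ \ Y\in\cT(1,1),\ \ \nabla Y\in\cT(s,0)\quad\Longrightarrow\quad\phi\circ Y\in\cT(s'\wedge(s+1),\lambda).
\end{equation}

\begin{lemma}\label{lem:linear}
Let $C\in\cT(s,0)$ and $k\in\cT(s,\lambda)$ be fields of integrands with $|C|\le N$. Then the solution of $dY=(CY_-+k)\,dL$ with $Y_\tau=0$ or $Y_\tau=I$ belongs to $\cT(s,\lambda)$. If $s\le1$, it is enough that $C$ and $k$ satisfy the corresponding bounds \eqref{eq:kol} and $|C|\le N$.
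\end{lemma}

\begin{proof}
Let $\Delta$ denote the increment from $x$ to $y$. By \eqref{eq:gronwall},
\[
\|Y(x)\|_p\le N(1+\|k(x)\|_p),\qquad\|\Delta Y\|_p\le N\big(\|\Delta C\|_{2p}\|Y(x)\|_{2p}+\|\Delta k\|_p\big).
\]
This settles the case $s\le1$. Let $s>1$, and assume the lemma for $s-1$. Then $Y\in\cT(s-1,\lambda)$, and hence the solution of
\[
dY'=\big(CY'_-+(\nabla C)Y_-+\nabla k\big)dL,\qquad Y'_\tau=0,
\]
also lies in $\cT(s-1,\lambda)$. It remains to check that $Y'=\nabla Y$. The remainder $R=\Delta Y-Y'(x)(y-x)$ starts at $0$ and solves the linear equation with coefficient $C(y)$ and free term
\[
\Delta C\,Y'_-(x)(y-x)+\big(\Delta C-\nabla C(x)(y-x)\big)Y_-(x)+\big(\Delta k-\nabla k(x)(y-x)\big).
\]
So $\|R\|_2=o(|y-x|)$ by \eqref{eq:gronwall}. Thus $x\mapsto Y_t(x)$ is continuously differentiable in $L^2(\bP)$, and a.s.
\[
\Delta Y_t=\int_0^1Y'_t(x+\vartheta(y-x))(y-x)\,d\vartheta .
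\]
Both sides are continuous in $(x,y)$ and c\`adl\`ag in $t$. The identity therefore holds for all $t,x,y$ outside one null set, and $\nabla Y=Y'$.
\end{proof}

\begin{proposition}\label{prop:flow}
Almost surely all the maps $X_t$ are diffeomorphisms, and
\[
X,\ X^{-1}\in\cT(1,1),\qquad\nabla X,\ \nabla(X^{-1})\in\cT(\bar\beta-1,0).
\]
For $\varphi$ as in Theorem \ref{thm:1}, the field $u_t=\Phi_t\circ X_t^{-1}$ is adapted and c\`adl\`ag in $t$, and it satisfies the estimate \eqref{eq:est}.
\end{proposition}

\begin{proof}
\emph{The flow.} By \eqref{eq:coef} and \eqref{eq:gronwall}, $\|X(x)\|_p\le Nr(x)$ and $\|\Delta X\|_p\le N|y-x|$. Hence $X\in\cT(1,1)$, and the bounded field $C=\nabla\sfb(X_-)$ satisfies \eqref{eq:kol} with $\lambda=0$ and $s=\delta:=(\bar\beta-1)\wedge1$. By Lemma \ref{lem:linear}, the solution of
\begin{equation}\label{eq:U}
dU=CU_-\,dL,\qquad U_\tau=I,
\end{equation}
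belongs to $\cT(\delta,0)$. The integrand of $R=\Delta X-U(x)(y-x)$ is bounded by $N|R_-|+N|\Delta X_-|^{1+\delta}$. So $\|R\|_2\le N|y-x|^{1+\delta}$, and $\nabla X=U$ as in the preceding proof. If $U\in\cT(s,0)$, then \eqref{eq:chain} and Lemma \ref{lem:linear} place first $C$ and then $U$ in $\cT((s+1)\wedge(\bar\beta-1),0)$. After finitely many steps, $U\in\cT(\bar\beta-1,0)$.

\emph{The inverse.} The matrix $(I+C^q)^{-1}=I+\nabla H(G(X_-))$ is bounded. Hence
\[
\tilde C^q=-(I+C^q)^{-1}C^q,\qquad\tilde C^w=-C^w,\qquad\tilde C^0=-C^0+C^{w,\varrho}C^{w,\varrho}-\int_Z\tilde C^qC^q\,d\pi
\]
define a bounded integrand. Let $dW=W_-\tilde C\,dL$ with $W_\tau=I$. The product rule gives $d(WU)=0$, so $W(x)=U(x)^{-1}$ a.s.\ for each $x$. Now $\|W(x)\|_p\le N$ and $\Delta W=-W(y)(\Delta U)W(x)$. Thus $W$ satisfies \eqref{eq:kol} and belongs to $\cT(\delta,0)$. By continuity, a.s.\ $WU=I$ for all $t$ and $x$.

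We may now apply Lemma \ref{lem:inverse} to each $X_t$, path by path. For every $\gamma\in(0,\bar\beta-1)$ and $\epsilon\in(0,1/2]$, the supremum over $t$ of the number $M$ in that lemma has all moments bounded by constants $N$. This proves the assertions about $X^{-1}$.

The inverse is adapted: for a closed ball $Q$, $X_t^{-1}(x)\in Q$ if and only if $\inf_{y\in Q}|X_t(y)-x|=0$. (The same observation shows that $G$ is predictable.) It is also c\`adl\`ag. Indeed, $y=X_s^{-1}(x)$ stays in a bounded set, the maps $X_t^{-1}$ are locally Lipschitz uniformly in $t$, and
\[
X_t^{-1}(x)-X_s^{-1}(x)=X_t^{-1}(X_s(y))-X_t^{-1}(X_t(y)).
\]

\emph{The field $u$.} By linearity, $\Phi=\Psi\varphi+\Gamma$, where
\[
d\Psi=\sfc(X_-)\Psi_-\,dL,\quad\Psi_\tau=I,\qquad d\Gamma=\big(\sfc(X_-)\Gamma_-+\sff(X_-)\big)dL,\quad\Gamma_\tau=0 .
\]
By \eqref{eq:coef}, \eqref{eq:chain}, and Lemma \ref{lem:linear}, $\Psi\in\cT(\beta,0)$ and $\Gamma\in\cT(\beta,\theta)$. Composing with $X^{-1}$ by Lemma \ref{lem:comp}, we obtain for each $\epsilon>0$
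\[
\sup_t|u_t|_{\beta',\,\theta\vee\theta'+\epsilon}\le\zeta\,(1+|\varphi|_{\beta',\theta'}),
\]
where $\zeta$ does not involve $\varphi$ and $\bE\zeta^p\le N$ for all $p$. All these moment bounds came from \eqref{eq:kunita}, which holds with the same constant under $\bP(\cdot\,|\,\Omega_0)$ for any non-null $\Omega_0\in\cF_\tau$. Therefore $\bE[\zeta^p|\cF_\tau]\le N$, which gives \eqref{eq:est} for $u$.
\end{proof}

\subsection{Change of variables}

\begin{proposition}\label{prop:cov}
Suppose that $|\varphi|_{\beta',\theta'}$ is bounded. Then $u=\Phi\circ X^{-1}$ solves $du=\cK[u_-]\,dL$, $u_\tau=\varphi$.
\end{proposition}

\begin{proof}
Let $U=\nabla X$. For a function $\phi$, put
\[
\Theta_t[\phi](y)=\phi(X_t(y))\,|\det U_t(y)|,\qquad\text{so that}\qquad\int\Theta_t[\phi]\,dy=\int\phi\,dx
\]
when $\phi$ is integrable. Define $\Theta_-$ in the same way from $X_-$ and $U_-$.

Fix $y$ and $\psi\in C_c^\infty(\bR^d)$. The function $\Xi(x,J)=\psi(x)|\det J|$ is smooth where the matrix $J$ is invertible, and $U$ and $U_-$ are always invertible. For any vector field $v$,
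\[
\Xi\big(x+v(x),\,J+\nabla v(x)J\big)=\sP_v\psi(x)\,|\det J| .
\]
By \eqref{eq:char} and \eqref{eq:U}, the drift, diffusion, and jump coefficients of $(X,U)$ have the form $(v(X_-),\nabla v(X_-)U_-)$, with $v=a$, $-\sigma^\varrho$, and $F$ respectively. So the derivatives of $\Xi$ in It\^o's formula can be read off from \eqref{eq:taylor}, and we get
\[
d\Theta[\psi]=\Theta_-\big[\big(\sA^*\psi,\ \sS^*\psi,\ (\sT^*-1)\psi\big)\big]\,dL .
\]
Since $\Phi=u\circ X$, we also have $d\Phi=e(X_-)\,dL$ with $e=\sfc u_-+\sff$. The product rule yields
\begin{equation}\label{eq:key}
d\,\Theta[u\psi]=d(\Phi\,\Theta[\psi])=\Theta_-[m]\,dL,
\end{equation}
where
\begin{align*}
m^0&=u_-\sA^*\psi+e^0\psi+e^{w,\varrho}\sS^{*\varrho}\psi+\int_Ze^q(\sT^*-1)\psi\,d\pi,\\
m^w&=u_-\sS^*\psi+e^w\psi,\qquad m^q=u_-(\sT^*-1)\psi+e^q\sT^*\psi .
\end{align*}
Comparing with \eqref{eq:K} and using Lemma \ref{lem:dual}(3), we find
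\[
\int\Theta_-[m]\,dy=\int m\,dx=\langle\cK[u_-],\psi\rangle .
\]

Let us check that \eqref{eq:key} may be integrated in $y$. Lemma \ref{lem:dual}(2) applies to a multiple of $\psi$ for every $n$. Together with Proposition \ref{prop:flow}, it provides a random variable $\zeta$ with all moments finite such that
\[
|m_t(x)|\le\zeta r(x)^{-2d-4},\qquad r(y)\le\zeta r(X_t(y))^2,\qquad|\det U_t(y)|\le\zeta r(y).
\]
Hence $|\Theta_-[m](y)|\le\zeta^{d+4}r(y)^{-d-1}$, and \eqref{eq:fubini} applies. We conclude that
\[
\langle u_t,\psi\rangle=\langle\varphi,\psi\rangle+\int_\tau^t\langle\cK[u_-],\psi\rangle\,dL .
\]
Finally, let $\psi$ run through an approximate identity at a point $x$. The integrands converge to $\cK[u_-](x)$ by continuity, and they are dominated by \eqref{eq:Kbound}. By the $L^2$ continuity of the stochastic integral, the equation holds at $x$.
\end{proof}

\subsection{Averaging out the second noise (Proof of Theorem \ref{thm:1})}

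\begin{proof}[Proof of Theorem \ref{thm:1}]
All our equations are local on sets in $\cF_\tau$. After a countable partition of $\Omega$ into such sets, we may assume that $|\varphi|_{\beta',\theta'}$ is bounded. The same partition gives meaning to \eqref{eq:rep} in general. Let $\lambda=\theta\vee\theta'+\epsilon$, and define
\[
\hat u_t(\omega,x)=\bE'u_t(\omega,\cdot,x).
\]
The operator $\bE'$ is conditional expectation given $\cF$, and by Fubini's theorem it maps adapted processes to $\bF$-adapted ones. This gives \eqref{eq:rep}.

For almost every $\omega$, we have $\bE'\sup_t|u_t|_{\beta',\lambda}<\infty$. By dominated convergence, $\hat u$ is c\`adl\`ag in $t$, spatial derivatives pass under $\bE'$, and $|\hat u_t|_{\beta',\lambda}\le\bE'|u_t|_{\beta',\lambda}$. Thus $\hat u\in\fC^{\beta'}$, and \eqref{eq:est} follows from Proposition \ref{prop:flow} and Jensen's inequality.

The map $\cK$ is affine and its coefficients do not depend on $\omega'$, so $\bE'\cK[u_-]=\cK[\hat u_-]$. Applying $\bE'$ to the equation in Proposition \ref{prop:cov} and using \eqref{eq:average}, we obtain \eqref{eq:compact}. Uniqueness was shown in Proposition \ref{prop:unique}.
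\end{proof}

\subsection{Restoring the large jumps (Proof of Theorem \ref{thm:2})}\label{s:large}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The predictable set
\[
\cV_t=V^1\cup\{z\in D^1\cup E^1:\bar K_t(z)>1/2\}
\]
satisfies $\pi(\cV_t)\le\pi(V^1)+4N_0$. Form the \emph{reduced equation} from \eqref{eq:full} by replacing $(b,c,f)$ with
\[
(b,c,f)-\int_{D^1\cap\cV_t}(\chi H,\rho,h)\,d\pi
\]
and then setting $H,\rho,h$ equal to zero on $\cV_t$. Writing $q^1=p^1-\pi^1dt$ on $D^1\cap\cV_t$ shows that \eqref{eq:full} is the reduced equation with the additional term
\begin{equation}\label{eq:big}
\int_{\cV_t}\big(\cI_{t,z}u_{t-}+h_t(z)\big)\,p^1(dt,dz).
\end{equation}

We claim that Theorem \ref{thm:1} applies to the reduced equation, with $\beta$ in place of $\tilde\beta$ and a larger $N_0$. Its coefficients satisfy Assumption \ref{as:1}(1)--(3), because now $|\nabla H|\le1/2$ on $Z^1$. For $z\in D^k$, apply Lemma \ref{lem:diff} to $H$ with $\mu=\delta^k$, and to $\rho$ and $h$ with $\mu=\mu^k$. This gives
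\begin{multline*}
|H+F|_{\bar\beta}+|\rho-\bar\rho|_{\bar\beta}+|h-\bar h|_{\bar\beta,\theta}\\
\le N(K+\bar K+l+\tilde K+\tilde l)^2+N\tilde KK^{\delta^k}+N\tilde lK^{\mu^k}.
\end{multline*}
The right side has integral at most $N$ over $D^k$, by H\"older's inequality and the fact that the exponents in Assumption \ref{as:2}(3) are at most $2$. With Assumption \ref{as:2}(2), it follows that the corrections in \eqref{eq:corr} satisfy
\[
|\hat b-b|_{\bar\beta}+|\hat c-c|_{\bar\beta}+|\hat f-f|_{\bar\beta,\theta}\le N .
\]
They do not depend on $b,c,f$. Subtracting them from $b,c,f$ therefore puts the reduced equation in the form \eqref{eq:hat}. If $\alpha\le1$, Assumption \ref{as:2}(5) survives the truncation, since $\pi(D^1\cap\cV_t)\le4N_0$. Then $F=(H+F)-H$ gives Assumption \ref{as:1}(4). This proves the claim.

Almost surely, $p^1$ has finitely many atoms $(t,z)$ with $\tau<t\le T$ and $z\in\cV_t$, and none at time $T$. List them in order as $(\tau_n,z_n)$, $n\ge1$. Put $\tau_0=\tau$, and put $\tau_n=T$ once the list is exhausted.

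Suppose that $u$ has been constructed up to $\tau_n$ and that $|u_{\tau_n}|_{\beta',j}<\infty$ for some random integer $j\ge0$. The least such integer $j_n$ is $\cF_{\tau_n}$-measurable. Apply Theorem \ref{thm:1} on each set $\{j_n=j\}$ to solve the reduced equation from $u_{\tau_n}$ at time $\tau_n$. The solution is bounded in $|\cdot|_{\beta',\lambda_n}$ with $\lambda_n=\theta\vee j_n+1$. Let $u$ equal this solution on $[\tau_n,\tau_{n+1})$, and also at $T$ if $\tau_{n+1}=T$. If $t=\tau_{n+1}<T$, the reduced equation has no jump at $t$, and \eqref{eq:big} requires
\[
u_t(x)=\big(I+\rho_t(x,z_{n+1})\big)\,u_{t-}\big(x+H_t(x,z_{n+1})\big)+h_t(x,z_{n+1}),
\]
with the original coefficients. We take this as the definition. By Assumption \ref{as:2} and Lemma \ref{lem:comp}, $|u_t|_{\beta',j}<\infty$ for some $j$, so the induction continues. The result is a solution of \eqref{eq:full} in $\fC^{\beta'}$.

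If another solution agrees with $u$ at $\tau_n$, it agrees with $u$ on $[\tau_n,\tau_{n+1})$ by Proposition \ref{prop:unique}, and then at $\tau_{n+1}$ by the equation. Uniqueness follows by induction.
\end{proof}

\section{Appendix}

\subsection{Stochastic integrals and Kolmogorov's criterion}

Integrals start at $\tau$ and vanish before it. Kunita's inequality (\cite[Theorem 2.11]{Ku04}; see \cite{MR13} for general mark spaces) states that, for $p\ge2$,
\[
\bE\sup_{s\le t}\Big|\int_\tau^s\!\!\int_Zm^q\,dq\Big|^p\le N\bE\Big(\int_\tau^t\!\!\int_Z|m^q|^2d\pi\,ds\Big)^{p/2}+N\bE\int_\tau^t\!\!\int_Z|m^q|^pd\pi\,ds .
\]
Combined with the Burkholder--Davis--Gundy inequality, it gives
\begin{equation}\label{eq:kunita}
\bE\sup_{s\le t}\Big|\int_\tau^sm\,dL\Big|^p\le N\,\bE\int_\tau^t|m_s|^pds .
\end{equation}
Replacing $m$ by $\one_{\Omega_0}m$ gives the same inequality conditionally on $\Omega_0\in\cF_\tau$. By Picard iteration, the equations \eqref{eq:char} and the linear equations of Section 3 have unique solutions for each $x$. Stopping and Gronwall's lemma also give
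\begin{equation}\label{eq:gronwall}
dY=m\,dL,\quad|m|\le N|Y_-|+|k|\quad\Longrightarrow\quad\|Y\|_p\le N\big(|Y_\tau|+\|k\|_p\big)
\end{equation}
for non-random $Y_\tau$.

The integral is a continuous linear map into $L^2(\bP)$ when integrands carry the norm $(\bE\int(|m^0|^2+|m^w|^2+|m^q|^2_{L^2(\pi)})dt)^{1/2}$. We use two consequences. First, it commutes with Bochner integrals, which is the simplest stochastic Fubini theorem: for jointly measurable $m(y)$,
\begin{equation}\label{eq:fubini}
\int\Big(\int_\tau^tm(y)\,dL\Big)dy=\int_\tau^t\Big(\int m(y)\,dy\Big)dL\qquad\text{if }\int\|m(y)\|_2\,dy<\infty .
\end{equation}
Second,
\begin{equation}\label{eq:average}
\bE'\int_\tau^tm\,dL=\int_\tau^t(\bE'm)\,dL^1\qquad\text{if }\|m\|_2<\infty .
\end{equation}
To prove \eqref{eq:average}, absorb $\one_{(\tau,t]}$ into $m$. By density, it suffices to treat $\eta(\omega)\eta'(\omega')\one_{(s,s']}$, with bounded $\cF_s$-measurable $\eta$ and $\cF'_s$-measurable $\eta'$, integrated against one process. That process is time, one $w^\varrho$, or $q((0,\cdot]\times Q)$ for a set $Q$ of finite measure in $Z^1$ or in $Z^2$. In each case the identity is immediate, because increments of the second noise after time $s$ are centered and independent of $\eta'$.

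\begin{lemma}\label{lem:kol}
Let $s\le1$. If a family of c\`adl\`ag processes $Y(x)$ satisfies \eqref{eq:kol} for all $p\ge2$, $0<\gamma<s$, and $\epsilon>0$, then it has a version in $\cT(s,\lambda)$ that is c\`adl\`ag for every $x$.
\end{lemma}

\begin{proof}
We use Kolmogorov's criterion \cite[Theorem 1.4.1]{Ku90}, with the supremum norm on paths. It says that if $\|Y(x)\|_p\le M$ and $\|Y(y)-Y(x)\|_p\le M|y-x|^\gamma$ on a ball $Q$ of radius $2$, then a version continuous in $x$ for that norm satisfies $\bE\sup_t|Y_t|^p_{\gamma';Q}\le NM^p$ for $0<\gamma'<\gamma-d/p$. Every $B_x$ lies in such a ball $Q_j$ centered at a point $j\in d^{-1/2}\mathbf Z^d$. Therefore
\[
\bE\sup_t|Y_t|^p_{\gamma',\lambda+2\epsilon}\le N\sum_jr(j)^{-(\lambda+2\epsilon)p}\,\bE\sup_t|Y_t|^p_{\gamma';Q_j}\le N\sum_jr(j)^{-\epsilon p}.
\]
The sum converges for large $p$, and smaller $p$ follow by Jensen's inequality.
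\end{proof}

\subsection{Estimates in weighted H\"older norms}

We use without comment the product inequality $|\phi\psi|_{\gamma,\lambda+\lambda'}\le N|\phi|_{\gamma,\lambda}|\psi|_{\gamma,\lambda'}$ and the equivalence of $|\phi|_{\gamma+1,\lambda}$ with $|\phi|_{0,\lambda}+|\nabla\phi|_{\gamma,\lambda}$.

\begin{lemma}\label{lem:comp}
Let $\gamma,\lambda,\mu,\nu\ge0$, let $Y:\bR^d\to\bR^d$ be locally Lipschitz, and put $M=1+|Y|_{0,\mu}+|\nabla Y|_{(\gamma-1)\vee0,\nu}$, with an essential supremum if $\gamma\le1$. Then
\[
|\phi\circ Y|_{\gamma,\,\lambda\mu+\gamma\nu}\le NM^{\lambda+\gamma}|\phi|_{\gamma,\lambda}.
\]
\end{lemma}

\begin{proof}
On $B_x$ we have $r\circ Y\le Mr(x)^\mu$, and $Y$ has Lipschitz constant at most $Mr(x)^\nu$. This proves the case $\gamma=0$. It also proves the case $0<\gamma\le1$, because for all $y,y'$,
\[
|\phi(y)-\phi(y')|\le N|\phi|_{\gamma,\lambda}\,(r(y)\vee r(y'))^\lambda|y-y'|^\gamma .
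\]
For $\gamma>1$, use induction and $\nabla(\phi\circ Y)=(\nabla\phi\circ Y)\nabla Y$.
\end{proof}

\begin{lemma}\label{lem:inverse}
Let $\gamma>0$ and $0\le\epsilon\le1/2$. Let $X:\bR^d\to\bR^d$ be a $C^1$ map for which $W=(\nabla X)^{-1}$ exists everywhere and
\[
M=1+|X(0)|+|\nabla X|_{\gamma,\epsilon}+|W|_{0,\epsilon}<\infty .
\]
Then $X$ is a diffeomorphism, and for some $n=n(\gamma)$ its inverse $Y$ satisfies
\[
|Y|_{0,1+2\epsilon}+|\nabla Y|_{\gamma,n\epsilon}\le NM^n .
\]
\end{lemma}

\begin{proof}
Hadamard's theorem (see \cite{Pl74}) states that a $C^1$ map of $\bR^d$ with everywhere invertible Jacobian is a diffeomorphism if
\[
\int_0^\infty\inf_{|x|\le s}|(\nabla X(x))^{-1}|^{-1}\,ds=\infty .
\]
This condition holds, since $|W|\le Mr^{1/2}$. From $\nabla Y=W\circ Y$ we get $|\nabla(r\circ Y)^{1-\epsilon}|\le M$. As $Y(X(0))=0$,
\[
r(Y(x))^{1-\epsilon}\le1+M|x-X(0)|\le3M^2r(x).
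\]
Since $1/(1-\epsilon)\le1+2\epsilon$, this gives $|Y|_{0,1+2\epsilon}\le NM^4$.

In the rest of the proof, $n$ may increase from step to step. The identities
\[
W(y)-W(x)=W(y)\big(\nabla X(x)-\nabla X(y)\big)W(x),\qquad\partial_iW=-W(\partial_i\nabla X)W
\]
give $|W|_{\gamma,n\epsilon}\le NM^n$ by induction on the order. Now apply Lemma \ref{lem:comp} to $\nabla Y=W\circ Y$. It gives $|\nabla Y|_{s,n\epsilon}\le NM^n$ for $s=0$, and it carries this bound from $s$ to $(s+1)\wedge\gamma$.
\end{proof}

The last lemma is needed only for Theorem \ref{thm:2}.

\begin{lemma}\label{lem:diff}
Let $G=x+F$, where $|F|_0\le K\le N$ and $|\nabla F|_{\bar\beta-1}\le N\bar K\le N$. If $\mu\in[0,1]$, $|\phi|_{\bar\beta,\lambda}\le\ell$, and $[\phi]_{\bar\beta+\mu}\le\tilde\ell$, then
\[
|\phi\circ G-\phi|_{\bar\beta,\lambda}\le N(\ell+\tilde\ell)(K+\bar K)+N\tilde\ell K^\mu .
\]
\end{lemma}

\begin{proof}
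Write $\bar\beta=n+s$ with $s\in(0,1]$, and put $\mathsf D\phi=\phi\circ G-\phi$. For $j<n$, we have $|\mathsf D\nabla^j\phi|_{0,\lambda}\le N\ell K$ and
\[
\nabla\mathsf D\nabla^j\phi=\mathsf D\nabla^{j+1}\phi+(\nabla^{j+1}\phi\circ G)\nabla F .
\]
By Lemma \ref{lem:comp}, the last term has norm $|\cdot|_{\bar\beta-j-1,\lambda}$ at most $N\ell\bar K$. So it suffices to estimate $|\mathsf D\eta|_{s,\lambda}$ for $\eta=\nabla^n\phi$. Let $|x-y|\le2$.

If $s+\mu\le1$, then $|\mathsf D\eta|\le\tilde\ell K^{s+\mu}$ and
\[
|\mathsf D\eta(x)-\mathsf D\eta(y)|\le N\tilde\ell\,(K\wedge|x-y|)^{s+\mu}\le N\tilde\ell K^\mu|x-y|^s .
\]
If $\nu=s+\mu-1>0$, then $[\nabla\eta]_\nu\le\tilde\ell$, and $|\nabla\eta|_{0,\lambda}\le N(\ell+\tilde\ell)$ by interpolation on unit balls. Hence $|\mathsf D\eta|_{0,\lambda}\le N(\ell+\tilde\ell)K$. Split $\mathsf D\eta(x)-\mathsf D\eta(y)$ as
\[
\big[\eta(x+F(x))-\eta(x)-\eta(y+F(x))+\eta(y)\big]+\big[\eta(y+F(x))-\eta(y+F(y))\big].
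\]
The second bracket is at most $N(\ell+\tilde\ell)\bar Kr(x)^\lambda|x-y|$. The first is a second difference. Integrating $\nabla\eta$ along either of its two directions bounds it by
\[
\tilde\ell\,\min\big(K|x-y|^\nu,\ K^\nu|x-y|\big)\le\tilde\ell K^\mu|x-y|^s .\qedhere
\]
\end{proof}

\end{document}
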